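# A short proof of the Eremenko–Gabrielov theorem on the space of spherical triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko and Gabrielov proved that spherical triangles with arbitrarily large angles and sides form a connected orientable real analytic 3-manifold in $\mathbb R^6$, homotopy equivalent to the cubic grid in an octant. We give a short proof that does not use the classification of the possible angles. One explicit construction covers the space by contractible charts, one for each ray of the grid, and the charts meet exactly as the rays do. Analyticity and orientability then follow from the equation saying that the boundary of a triangle closes up.

## 1. Introduction

A *spherical triangle*, in the sense of Schwarz and Klein, is a closed oriented disc with three boundary points $p_1,p_2,p_3$ in positive order, carrying a metric of curvature $1$ with geodesic sides and a conic corner of angle $\alpha_j>0$ at $p_j$. Side $j$ is the side opposite $p_j$, and $\ell_j$ is its length. Angles and lengths are in radians and may be arbitrarily large. Triangles are considered up to isometries preserving orientation and labels.

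Let $\mathcal X\subset\mathbb R^6$ be the set of the vectors $(\alpha,\ell)$ of all spherical triangles, with the induced topology. Let $\Lambda$ be the 1-skeleton of the partition of $[0,\infty)^3$ into unit cubes. Write $\mathbb N=\{0,1,2,\dots\}$.

**Theorem** (Eremenko–Gabrielov [EG]). *A spherical triangle is determined by $(\alpha,\ell)$. The set $\mathcal X$ is a connected orientable real analytic 3-dimensional submanifold of $\mathbb R^6$, homotopy equivalent to $\Lambda$. In particular, the angles and side lengths are real analytic functions that embed the space of triangles in $\mathbb R^6$.*

### Previous work

The only proof I know is the original one. The theorem is quoted from [EG] in the work of Eremenko, Mondello and Panov on spherical tori [EMP, §3], which also proves its first sentence.

The proof in [EG] starts from the classification of the angles of spherical triangles [UY, E, F], which has three cases according to how many angles are multiples of $\pi$. The possible angles form infinitely many open tetrahedra, together with some of their edges and vertices. The proof determines the incidences between these cells and lists the triangles over the cells around one vertex. It then checks Jacobians and compares orientations chart by chart, and builds a second family of charts for triangles with a long side. It ends with cell-by-cell retractions and the Vietoris–Begle theorem.

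### What is new

The new contribution is the proof. The graph $\Lambda$ is the union of the *lattice rays* $[0,\infty)\times\{n_2\}\times\{n_3\}$, where $n_2,n_3\in\mathbb N$, and their images under cyclic permutations of the coordinates. We prove the following statement directly.

**Proposition.** *The space $\mathcal X$ has an open cover $\{U_L\}$, indexed by the lattice rays, such that:*

1. *each $U_L$ is homeomorphic to a contractible open subset of $\mathbb R^3$;*
2. *two or more of the sets $U_L$ have a common point if and only if the corresponding rays do, and their intersection is then contractible.*

Neither the classification of angles nor any result of [EG] is used. There is no cell decomposition, and no transition maps or retractions have to be matched. Apart from elementary Möbius geometry, the tools are the uniformization of a disc, the reflection principle, the implicit function theorem, invariance of domain and the nerve theorem.

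Several ingredients are known. Lemma 1 is due to Schwarz [S]; we include its proof. Spherical triangles are treated as special circular triangles in [E]. Our models use Klein's lateral and polar attachments [K], with arbitrary angles as in Thurston's grafting (see [D, GG]). Building a model with the right angles and identifying it by its Schwarzian derivative is also the strategy of [BBCR]. The distinction between balanced and unbalanced triangles comes from [K, EMP], and the unbalanced part of our chart resembles the description of long-sided triangles in [EG]. The closing equation of §5 is classical.

## 2. Circular triangles

Lines count as circles in $\widehat{\mathbb C}$. A *circular triangle* is a marked oriented disc $\Delta$ as above, with a continuous map $f:\Delta\to\widehat{\mathbb C}$ satisfying three conditions.

- In the interior, $f$ is an orientation-preserving local homeomorphism.
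- It maps side $j$ into a circle $C_j$. Near each point of the open side it is a homeomorphism onto a one-sided neighbourhood of an arc of $C_j$.
- At $p_j$ it has a corner of angle $\alpha_j>0$. To define this, send the *vertex* $f(p_j)$ to $\infty$ by a Möbius map, so that the two sides end in straight rays. Then $\log f$ maps a punctured neighbourhood of $p_j$ homeomorphically onto the far end of the region between lifts of these rays, and this region has asymptotic width $\alpha_j$.

A spherical triangle with its developing map is a circular triangle.

**Lemma 1** (Schwarz). *If circular triangles $(\Delta,f)$ and $(\tilde\Delta,\tilde f)$ have the same angles, then the marked oriented discs can be identified so that $\tilde f=g\circ f$ for a Möbius map $g$.*

*Proof.* Away from the corners, $f$ defines a conformal structure. Consider a corner of angle $\pi a$. Put its vertex at $\infty$ and its outgoing side on the positive real axis. The other side ends in a ray of direction $e^{-i\pi a}$. If $a\notin\mathbb Z$, make the line of this ray pass through $0$ by a real translation, and put $c=0$. If $a\in\mathbb Z$, this line is $\operatorname{Im}z=\pi c$ for some real $c$. The function
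$$F(t)=t^{-a}+c\log t$$
maps the two radii of a small upper half-disc into the two rays.

In terms of $s=\log t$ we have $\log F=-as+o(1)$ and $d(\log F)/ds=-a+o(1)$ as $\operatorname{Re}s\to-\infty$. So $\log F$ is injective on a half-strip and maps it onto the far end of the region between the lifted rays. Hence $f=F(t)$ defines a conformal coordinate $t$ at the corner. Since $F'(t)=t^{-a-1}(-a+ct^a)$, and $c=0$ unless $a$ is a positive integer, the Schwarzian derivative satisfies
$$\{f,t\}=\frac{1-a^2}{2t^2}+O(1/|t|).\tag{1}$$

Both triangles are now compact bordered Riemann surfaces. Identify each conformally with the closed upper half-plane in $\widehat{\mathbb C}$, with coordinate $\zeta$, so that corresponding corners coincide. The quadratic differential $q=(\{f,\zeta\}-\{\tilde f,\zeta\})\,d\zeta^2$ is holomorphic away from the corners. It is real on the sides, because they are mapped into circles. By reflection it extends to the sphere minus three points.

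Also by reflection, each corner coordinate $t$ is a locally biholomorphic function of $\zeta$. So the double poles in (1) cancel, and $q$ has at most three simple poles. A nonzero meromorphic quadratic differential on the sphere has degree $-4$. Thus $q=0$, which means $\tilde f=g\circ f$. ∎

### The models

For $\alpha\in(0,\infty)^3$ put
$$\lambda_j=\tfrac12(\alpha_1+\alpha_2+\alpha_3)-\alpha_j .$$
Then $\alpha_1=\lambda_2+\lambda_3$, and cyclically, so at most one $\lambda_j$ is nonpositive. We call $\alpha$ *balanced* if all $\lambda_j\ge0$. After a cyclic relabelling we may always assume $\lambda_2,\lambda_3\ge0$. We now build a circular triangle for each such $\alpha$.

Start with the ideal triangle
$$T=\{|\operatorname{Re}z|\le1,\ |z|\ge1,\ \operatorname{Im}z\ge0\}\cup\{\infty\}.$$
Its vertices are $\infty,-1,1$, in this order, and its angles are zero. To *attach a lune of angle $\theta\ge0$* to a side, send the ends of the side to $0$ and $\infty$ by a Möbius map, so that the side becomes a ray. Then glue on the sector, possibly many-sheeted, swept out by turning this ray outwards through $\theta$. This adds $\theta$ to the angles at both ends of the side.

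Given $\lambda\in\mathbb R$ and $\theta_2,\theta_3\ge0$, first modify $T$ as follows.

- If $\lambda\ge0$, attach a lune of angle $\lambda$ to side 1. The finite vertices remain $z_2=-1$ and $z_3=1$.
- If $\lambda\le0$, cut $T$ along the imaginary axis. Rotate the two halves about $0$ away from each other, each through $|\lambda|$. Fill the gap with the part $|z|\ge1$ of a sector of angle $2|\lambda|$, possibly many-sheeted. Side 1 still runs along the unit circle, and the finite vertices are $z_2=-e^{-i\lambda}$ and $z_3=e^{i\lambda}$.

Then attach lunes of angles $\theta_2$ and $\theta_3$ to sides 2 and 3. These sides become the rays
$$z_3\,(1+ie^{-i\theta_2}t)\quad\text{and}\quad z_2\,(1-ie^{i\theta_3}t),\qquad t\ge0,\tag{2}$$
respectively. Angles add under gluing, so the resulting angles are
$$\alpha=\begin{cases}(\theta_2+\theta_3,\ \lambda+\theta_3,\ \lambda+\theta_2),&\lambda\ge0,\\ (\theta_2+\theta_3-2\lambda,\ \theta_3,\ \theta_2),&\lambda\le0.\end{cases}\tag{3}$$

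Every $\alpha\in(0,\infty)^3$ with $\lambda_2,\lambda_3\ge0$ occurs exactly once, namely for
$$\lambda=\lambda_1,\qquad \theta_2=\alpha_3-\max(\lambda_1,0),\qquad \theta_3=\alpha_2-\max(\lambda_1,0).$$
Denote this circular triangle by $(\Delta_\alpha,f_\alpha)$. For balanced $\alpha$ the construction is symmetric: a lune of angle $\lambda_j$ is attached to side $j$ of $T$ for each $j$.

## 3. A spherical triangle is a model with a point of hyperbolic space

Möbius maps act by isometries on the upper half-space $\mathbb H^3=\{v=(w,r):w\in\mathbb C,\ r>0\}$. The stabilizer of $o=(0,1)$ is the rotation group of the spherical metric $m=2|dz|/(1+|z|^2)$. So each $v\in\mathbb H^3$ defines a metric of curvature $1$ on $\widehat{\mathbb C}$,
$$m_v=g^*m=\frac{2r\,|dz|}{r^2+|z-w|^2},\qquad\text{where } g(v)=o .$$
A circle $C$ bounds a hyperbolic plane $\langle C\rangle$, and it is a great circle of $m$ exactly when $o\in\langle C\rangle$. Hence it is a great circle of $m_v$ exactly when $v\in\langle C\rangle$.

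Let $P$ be the space of pairs $(\alpha,v)\in(0,\infty)^3\times\mathbb H^3$ such that
$$\lambda_2,\lambda_3\ge0,\qquad v\in\langle C_1\rangle\cap\langle C_2\rangle\cap\langle C_3\rangle,$$
where the $C_j$ are the circles of $\Delta_\alpha$. For such a pair the sides of $\Delta_\alpha$ are geodesic for $f_\alpha^*m_v$. This metric therefore makes $\Delta_\alpha$ a spherical triangle with angles $\alpha$.

**Lemma 2.**

(a) *Every spherical triangle with $\lambda_2,\lambda_3\ge0$ arises in this way.*

(b) *The map $(\alpha,v)\mapsto(\alpha,\ell)$ is a homeomorphism from $P$ onto $\mathcal X\cap\{\lambda_2,\lambda_3\ge0\}$.*

(c) *Every spherical triangle has two vertices that are neither equal nor antipodal on the sphere.*

*Proof.* (a) By Lemma 1 the developing map is $g\circ f_\alpha$ for some Möbius map $g$. So the metric is $f_\alpha^*m_v$ with $v=g^{-1}(o)$. The sides are geodesic, so $v$ lies on the three planes.

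(b) The map is onto by (a). It is continuous because the sides of $\Delta_\alpha$ are circular arcs that move continuously with $\alpha$, and $m_v$ depends continuously on $v$.

To invert it, choose the developing map $g\circ f_\alpha$, with $g(v)=o$, so that the image of the boundary leaves a fixed point in a fixed direction at $p_1$. This image is traced by walking a distance $\ell_3$, turning left through $\pi-\alpha_2$, walking a distance $\ell_1$, and so on. Its vertices $x_1,x_2,x_3$ and its three great circles are therefore continuous functions of $(\alpha,\ell)$. So is the mirror image $x_1^*$ of $x_1$ in the great circle of side 1. Now
$$g:(\infty,-1,1)\mapsto(x_1,x_2,x_3)\ \text{ if }\lambda_1\ge0,\qquad g:(\infty,z_2,0)\mapsto(x_1,x_2,x_1^*)\ \text{ if }\lambda_1\le0 .$$
The second formula holds because $C_1$ is then the unit circle, in which $0$ and $\infty$ are symmetric. A Möbius map is determined by three distinct points and their images, and depends continuously on them. So $v=g^{-1}(o)$ is a function of $(\alpha,\ell)$. It is continuous on each of the two closed sets $\lambda_1\ge0$ and $\lambda_1\le0$, hence continuous.

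(c) Relabel so that $\lambda_2,\lambda_3\ge0$. If $\lambda_1\ge0$, the three vertices are distinct, and three points cannot be pairwise antipodal. If $\lambda_1\le0$, then $x_1$ is not on the great circle of side 1, which contains $x_2$ and its antipode. ∎

Parts (a) and (b), with cyclic relabelling, show that $(\alpha,\ell)$ determines the triangle. From now on we identify $P$ with its image in $\mathcal X$.

## 4. The charts and the homotopy type

The sides of $T$ determine three pairwise disjoint closed half-spaces of $\mathbb H^3$:
$$K_1=\{|w|^2+r^2\le1\},\qquad K_2=\{\operatorname{Re}w\ge1\},\qquad K_3=\{\operatorname{Re}w\le-1\}.$$
The order-three symmetry $z\mapsto(z+3)/(1-z)$ of $T$ permutes them cyclically. The sets
$$S=\mathbb H^3\setminus(K_2\cup K_3),\qquad Z=\mathbb H^3\setminus(K_1\cup K_2\cup K_3)$$
are nonempty, open and hyperbolically convex. The set $S$ contains the plane $\partial K_1$, which contains $o$.

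### Proof of the Proposition

**The charts.** Put $\mathcal X_1=\{(\alpha,v)\in P:v\in S\}$. We describe this set using the parameters $(\lambda,\theta_2,\theta_3)$ in place of $\alpha$.

The first plane is $\langle C_1\rangle=\rho_\lambda(\partial K_1)$. Here $\rho_\lambda$ is the identity for $\lambda\le0$. For $\lambda\ge0$ it is the rotation through $\lambda$ about the geodesic from $-1$ to $1$, in the direction that turns side 1 outwards. This geodesic passes through $o$, so $\rho_\lambda$ always fixes $o$. Writing $v=\rho_\lambda(u)$, we identify the pairs $(\lambda,v)$ satisfying $v\in\langle C_1\rangle\cap S$ with the points of
$$E=\{(\lambda,u)\in\mathbb R\times\partial K_1:\ \rho_\lambda(u)\in S\}.$$
This is an open subset of $\mathbb R\times\partial K_1\cong\mathbb R^3$. Since $S$ is convex, sliding $u$ along the geodesic to $o$ is a deformation retraction of $E$ onto $\mathbb R\times\{o\}$. Thus $E$ is contractible.

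Fix a point of $E$, with $v=(w,r)$. Then $1-w/z_2$ and $1-w/z_3$ have positive real part. For $\lambda\ge0$ this is the condition $v\in S$, and for $\lambda\le0$ it follows from $|w|<1$. Take their arguments in $(-\pi/2,\pi/2)$.

The planes $\langle C_2\rangle$ and $\langle C_3\rangle$ are vertical, so they contain $v$ exactly when the lines of the rays (2) pass through $w$. This means
$$\theta_2=\pi n_2+\frac\pi2-\arg\Big(1-\frac w{z_3}\Big),\qquad \theta_3=\pi n_3+\frac\pi2+\arg\Big(1-\frac w{z_2}\Big)\tag{4}$$
for some integers $n_2,n_3$. Here $\pi n_j<\theta_j<\pi(n_j+1)$. So the requirement $\theta_j\ge0$ says exactly that $n_j\in\mathbb N$, and then the angles (3) are positive. We have obtained a homeomorphism
$$\mathcal X_1\cong E\times\mathbb N^2 .$$

On $\mathcal X_1$ we have $\lambda_j\ge\theta_j>0$ for $j=2,3$. Thus $\mathcal X_1$ is the subset of $\mathcal X\cap\{\lambda_2,\lambda_3>0\}$ defined by the open condition $v\in S$, and it is open in $\mathcal X$.

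For the ray $L=[0,\infty)\times\{n_2\}\times\{n_3\}$, let $U_L$ be the piece $E\times\{(n_2,n_3)\}$ of $\mathcal X_1$. Define $\mathcal X_2$, $\mathcal X_3$ and the sets $U_L$ for the other two families of rays by cyclic relabelling. These sets are open and satisfy statement 1.

**How the charts meet.** A triangle with $\lambda_1<0$ has $v\in\partial K_1\subset S$, so it lies in $\mathcal X_1$. It does not lie in $\mathcal X_2$ or $\mathcal X_3$, on which $\lambda_1>0$. By relabelling, every unbalanced triangle lies in exactly one $\mathcal X_j$.

By the symmetry of the balanced model, a balanced triangle lies in $\mathcal X_j$ exactly when $v$ avoids both half-spaces $K_i$ with $i\ne j$. If $v\in K_j$, it therefore lies in $\mathcal X_j$ and in neither of the others. If $v\in Z$, it lies in all three.

Hence the three sets $\mathcal X_j$ cover $\mathcal X$, and any two of them meet in the same set $\mathcal X_0$, which consists of the balanced triangles with $v\in Z$.

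For balanced $\alpha$ and $v\in Z$, formula (4) and its cyclic images show that $v\in\langle C_j\rangle$ if and only if
$$\lambda_j=\pi n_j+\varphi_j(v)\quad\text{for some }n_j\in\mathbb N,$$
where $\varphi_j:Z\to(0,\pi)$ is continuous. Thus $\mathcal X_0\cong Z\times\mathbb N^3$. The integers $n_j$ are the ones that label the charts, so the contractible piece $Z\times\{n\}$ lies in the three sets $U_L$ with $n\in L$ and meets no others. Since the sets $U_L$ of one family are disjoint, statement 2 follows. ∎

### The homotopy type

The nerve theorem [H, Corollary 4G.3] says that a paracompact space is homotopy equivalent to the nerve of any open cover whose nonempty finite intersections are all contractible. It applies to the cover $\{U_L\}$ of the metric space $\mathcal X$.

It also applies to the cover of $\Lambda$ by the open $\frac13$-neighbourhoods of the lattice rays in the path metric. These neighbourhoods are trees. Two or more of them meet exactly when the rays have a common point, and their intersection is then a small open star around that point.

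By statement 2 the two covers have the same nerve. Therefore $\mathcal X\simeq\Lambda$. In particular, $\mathcal X$ is connected.

## 5. Analyticity and orientability

View the sphere as the unit sphere in $\mathbb R^3$. Identify a unit tangent vector $\tau$ at $x$ with the frame $(x,\tau,x\times\tau)\in SO(3)$. Let $R_k(t)=\exp(tJ_k)$ be the rotation through $t$ about the basis vector $e_k$. Walking a distance $t$ multiplies the frame on the right by $R_3(t)$, and turning left through $t$ multiplies it on the right by $R_1(t)$. The boundary of a triangle closes up, so on $\mathcal X$ we have
$$\Phi(\alpha,\ell):=R_3(\ell_3)\,R_1(\pi-\alpha_2)\,R_3(\ell_1)\,R_1(\pi-\alpha_3)\,R_3(\ell_2)\,R_1(\pi-\alpha_1)=I .$$

The map $\Phi:\mathbb R^6\to SO(3)$ is real analytic. At a point of $\mathcal X$, its derivative with respect to the variable in a factor $R_k$ is $\pm GJ_kG^{-1}$, where $G$ is the product of the preceding factors. This is an infinitesimal rotation about $Ge_k$. If the boundary is developed starting from the frame $I$, the six axes $Ge_k$ are the three vertices and the poles of the three sides.

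By Lemma 2(c), two of the vertices are linearly independent. The pole of the side joining them is orthogonal to both. So $d\Phi$ has rank $3$ at every point of $\mathcal X$, that is,
$$\mathcal X\subset M:=\{y\in\mathbb R^6:\ \Phi(y)=I,\ \operatorname{rank}d\Phi_y=3\}.$$

By the implicit function theorem, $M$ is a real analytic 3-dimensional submanifold of $\mathbb R^6$. It is orientable, because $d\Phi$ trivializes its normal bundle.

By the Proposition, $\mathcal X$ is a topological 3-manifold in the topology induced from $\mathbb R^6$. Invariance of domain, applied to the inclusion $\mathcal X\to M$, shows that $\mathcal X$ is open in $M$. Hence $\mathcal X$ is an orientable real analytic 3-dimensional submanifold of $\mathbb R^6$. The angles and side lengths are its coordinate functions, so they are real analytic on it. This completes the proof of the Theorem. ∎
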